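# The double-logarithmic four-graviton amplitude as a differentially transcendental sum over Regge poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Mellin space, the double-logarithmic four-graviton Regge sector of $\mathcal N$-extended supergravity closes on two twisted periods, and a recursion links different values of $\mathcal N$. We determine which relations of this kind hold for the amplitude itself, as a function of the energy. For $\mathcal N=6,4,2,0,\dots$ the amplitude is elementary. For every other real $\mathcal N$, including $\mathcal N=8$, we prove that it satisfies no algebraic differential equation. It is therefore neither a period of finite rank nor an algebraic function of such periods. More strongly, these amplitudes and all their energy derivatives, taken at arbitrary negative $t$ and arbitrary rescalings of $s$, are algebraically independent. The proof uses a convergent sum over Regge poles and the rate at which the poles approach their asymptotic ray. We also prove that the poles are strictly ordered, which fixes the high-energy behavior for every $\mathcal N$.

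## 1 Introduction

Graviton scattering at large $s$ and fixed $t$ contains eikonal terms, a Regge trajectory and double logarithms of the energy [1]. The double logarithms can be summed with the infrared evolution equations that Kirschner and Lipatov developed for gauge theory [2]. Bartels, Lipatov and Sabio Vera did this for Einstein gravity and extended supergravity [3]. Their result agrees with the two-loop amplitudes for $\mathcal N=4,5,6,8$ [4] and with the three-loop amplitude for $\mathcal N=8$ [5]. Its poles and its impact-parameter form were studied in [6,7].

Sabio Vera recently showed that the Mellin partial wave is a ratio of two twisted periods [8]. These obey a differential system of rank two and a recursion in $\mathcal N$. For the low-even values

$$\mathcal E=\{6,4,2,0,-2,\dots\}$$

the Mellin transform can be inverted in elementary terms. For $\mathcal N=1,3,5,7,8$ the finite description stops at the partial wave. One may then ask whether these amplitudes obey some larger period system, some nonlinear equation, or some relation connecting different theories.

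We answer all three questions. Write the double-logarithmic factor as $M_{\mathcal N}(y)$, with $y=\sqrt{-\alpha t}\,\ln(s/(-t))$. It is an entire function of $y$. A function is called *differentially algebraic* if some nonzero polynomial in the function and its derivatives vanishes identically, and *differentially transcendental* otherwise. The first class contains the solutions of all linear systems with algebraic coefficients, and hence all periods of finite rank.

**Theorem.** *Let $\mathcal K$ be the field of differentially algebraic meromorphic functions of $L$ on a domain of $\mathbb C$. The functions*

$$L\longmapsto \bigl(\partial_y^{\,j}M_{\mathcal N}\bigr)(cL+h),\qquad \mathcal N\in\mathbb R\setminus\mathcal E,\quad c>0,\quad h\in\mathbb C,\quad j\ge0, \tag{1.1}$$

*are algebraically independent over $\mathcal K$.*

Changing $c$ changes the momentum transfer. Changing $h$ rescales $s$, which includes the crossing $s\to e^{-i\pi}s$. The low-even amplitudes belong to $\mathcal K$. The theorem thus says that every algebraic differential-difference relation in the supergravity family is an identity among the elementary cases found in [3,8].

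We take from earlier work the evolution equation, its solution and the period system. The asymptotic directions of the poles appear in [3], and refined expansions for parabolic-cylinder zeros are in [9,10]. Leading-pole formulas for $\mathcal N>4$ were obtained in [3,7] by locating the poles numerically. The theorem is our main new result. On the way we extend the Hermite pole formula of [8] to every $\mathcal N\neq6$, and we prove the ordering of the poles on which the leading-pole formulas depend.

Excluding a *linear* equation is easy, because the partial wave has infinitely many poles. Nonlinear equations are harder, as the Riccati equation of the partial wave itself shows. The classical tool is a theorem of Ostrowski [11], extended to complex exponents by Wadleigh [12]. It says that if a Dirichlet series obeys an algebraic differential-difference equation, then its exponents lie in a finitely generated group. Related independence results are in [13]. We know of no way to rule out finite generation for the zeros of a given parabolic-cylinder function. We keep the idea from this literature of isolating an exponential that cannot cancel, but we find that exponential from the geometry of the poles.

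Section 2 recalls the Mellin problem and rewrites it in energy space. Section 3 derives the pole sum and the ordering. Section 4 constructs sums of poles that admit no second decomposition. Section 5 proves the theorem and gives its consequences.

## 2 Mellin equation, period system and evolution in energy

### Kinematics and Mellin representation

We follow the conventions of [8], with $\alpha=G/\pi$ and

$$b=-\alpha t>0,\qquad L=\ln\frac{s}{-t},\qquad y=\sqrt b\,L,\qquad \sigma=\frac{\omega}{\sqrt b},\qquad \eta=\frac{\mathcal N-6}{2}. \tag{2.1}$$

The label $\mathcal N$ may be any real number. In terms of the rescaled partial wave $F_{\mathcal N}=\sqrt b\,f_\omega^{(\mathcal N)}/\omega$, the factor multiplying the Born amplitude is

$$M^{(\mathcal N)}_{4,\rm DL}(s,t)=M_{\mathcal N}(y)=\int_{\delta-i\infty}^{\delta+i\infty}\frac{d\sigma}{2\pi i}\,e^{\sigma y}F_{\mathcal N}(\sigma). \tag{2.2}$$

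The contour lies to the right of all singularities. Our only physical input is the evolution equation of [3],

$$F_{\mathcal N}'=\eta F_{\mathcal N}^2+\sigma F_{\mathcal N}-1,\qquad F_{\mathcal N}\sim\frac1\sigma\quad\text{for }\operatorname{Re}\sigma>0,\ |\sigma|\to\infty. \tag{2.3}$$

### The known period system

The normalized periods of [8] are $\widehat J_{\mathcal N}=e^{\sigma^2/4}D_{-\eta}(\sigma)$. They give

$$F_{\mathcal N}=\frac{\widehat J_{\mathcal N+2}}{\widehat J_{\mathcal N}},\qquad \widehat J_{\mathcal N}'=-\eta\,\widehat J_{\mathcal N+2},\qquad \widehat J_{\mathcal N+2}'=\sigma\widehat J_{\mathcal N+2}-\widehat J_{\mathcal N}. \tag{2.4}$$

The recursion in $\mathcal N$ is equivalent to

$$\frac1{F_{\mathcal N}}=\sigma+(1+\eta)F_{\mathcal N+2}. \tag{2.5}$$

We need three standard properties of the entire function $D_\nu$ [9]. They are Weber's equation,

$$D_\nu''=\Bigl(\frac{\sigma^2}{4}-\nu-\frac12\Bigr)D_\nu, \tag{2.6}$$

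the expansion, uniform in $|\arg\sigma|\le 3\pi/4-\epsilon$,

$$D_\nu(\sigma)=e^{-\sigma^2/4}\sigma^\nu\Bigl(1-\frac{\nu(\nu-1)}{2\sigma^2}+O(\sigma^{-4})\Bigr), \tag{2.7}$$

and the connection formula

$$D_\nu(\sigma)=e^{i\pi\nu}D_\nu(-\sigma)+\frac{\sqrt{2\pi}}{\Gamma(-\nu)}\,e^{i\pi(\nu+1)/2}D_{-\nu-1}(-i\sigma). \tag{2.8}$$

For real $\nu$ the function $D_\nu$ is real on the real axis. Its zeros are simple by (2.6). The last term of (2.8), with $\nu=-\eta$, vanishes exactly when $\mathcal N\in\mathcal E$.

### The evolution equation in energy space

By (2.7), $F_{\mathcal N}=\sigma^{-1}+O(\sigma^{-3})$ in a right half-plane. So (2.2) defines a continuous function on $y\ge0$, of at most exponential growth, whose Laplace transform is $F_{\mathcal N}$. Inverting $F=(1+F'-\eta F^2)/\sigma$ and differentiating gives

$$M'=-yM-\eta\,M*M,\qquad M(0)=1,\qquad (f*g)(y)=\int_0^y f(x)g(y-x)\,dx. \tag{2.9}$$

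The difference $\Delta$ of two solutions obeys $|\Delta(y)|\le C\int_0^y|\Delta|$ on every bounded interval. By Gronwall's inequality the solution is unique.

The loop expansion of [3,8] is

$$M_{\mathcal N}(y)=\sum_{n\ge0}\frac{(-1)^nC_n\,y^{2n}}{(2n)!},\qquad C_0=1,\quad C_n=(2n-1)C_{n-1}+\eta\sum_{k=0}^{n-1}C_kC_{n-1-k}. \tag{2.10}$$

Induction with $k!\,(n-1-k)!\le(n-1)!$ gives $|C_n|\le(2+|\eta|)^n n!$. The series is therefore entire, and it solves (2.9) term by term. Hence (2.2) and (2.10) define the same function. For $\mathcal N=6$ it is $e^{-y^2/2}$.

## 3 From twisted periods to Regge poles

### The pole curve

For $\mathcal N\ne6$ the poles of $F_{\mathcal N}=-\widehat J_{\mathcal N}'/(\eta\widehat J_{\mathcal N})$ are the zeros of $\widehat J_{\mathcal N}$. Assume in this subsection that $\mathcal N\notin\mathcal E$, and define

$$\beta=1-2\eta=7-\mathcal N,\qquad \gamma=\ln\frac{|\Gamma(\eta)|}{\sqrt{2\pi}},\qquad \rho=\eta^2-\eta+1=\frac{\beta^2+3}{4}. \tag{3.1}$$

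By (2.7) there are no large zeros with $|\arg\sigma|\le\pi/2$. The zeros are symmetric under conjugation, so it is enough to study the quadrant $\pi/2\le\arg\sigma\le\pi$. There (2.7) applies to both terms of (2.8), and

$$\begin{aligned}\widehat J_{\mathcal N}={}&\sigma^{-\eta}\Bigl(1-\frac{\eta(\eta+1)}{2\sigma^2}+O(\sigma^{-4})\Bigr)\\&-\frac{\sqrt{2\pi}\,e^{-i\pi\eta}}{\Gamma(\eta)}\,\sigma^{\eta-1}e^{\sigma^2/2}\Bigl(1+\frac{(\eta-1)(\eta-2)}{2\sigma^2}+O(\sigma^{-4})\Bigr).\end{aligned} \tag{3.2}$$

Both brackets are holomorphic. A large $\sigma$ is thus a zero exactly when $\Phi(\sigma)\in2\pi i\mathbb Z$, where

$$\Phi(\sigma)=\frac{\sigma^2}{2}-\beta\log\sigma-\gamma+i\theta+\frac{\rho}{\sigma^2}+O(\sigma^{-4}) \tag{3.3}$$

is holomorphic and $\theta$ is a real constant.

In the variable $w=\sigma^2/2$, which ranges over the lower half-plane, $\Phi=w+O(\ln|w|)$. A large solution of $\Phi=-2\pi ik$ must therefore have $k>0$ and lie in the disc $|w+2\pi ik|<\sqrt k$. By Rouché's theorem that disc contains exactly one solution when $k$ is large. Apart from finitely many, the zeros are then

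$$\sigma_k=e^{3\pi i/4}\sqrt{4\pi k}\,\Bigl(1+O\Bigl(\frac{\ln k}{k}\Bigr)\Bigr) \tag{3.4}$$

and their conjugates. The real part of (3.3) shows that they lie on the curve

$$\operatorname{Re}\Bigl(\frac{\sigma^2}{2}+\frac{\rho}{\sigma^2}\Bigr)=\beta\ln|\sigma|+\gamma+O(|\sigma|^{-4}). \tag{3.5}$$

### The pole sum

For every real $\mathcal N\neq6$ we claim that

$$M_{\mathcal N}(y)=\frac{2}{6-\mathcal N}\sum_{\widehat J_{\mathcal N}(\sigma_*)=0}e^{\sigma_* y},\qquad |\arg y|<\frac\pi4. \tag{3.6}$$

By (3.4) the sum and all its derivatives converge absolutely and locally uniformly in this sector.

Equations (2.7) and (3.2) show that $\widehat J_{\mathcal N}$ has order at most two. Three derivatives of the logarithm of its Hadamard product remove the polynomial terms, and leave

$$F_{\mathcal N}''(\sigma)=-\frac1\eta\sum_{\sigma_*}\frac{2}{(\sigma-\sigma_*)^3}. \tag{3.7}$$

The left side is the Laplace transform of $y^2M_{\mathcal N}$. For large real $\sigma$, (3.4) gives $\sum(\sigma-\operatorname{Re}\sigma_*)^{-3}<\infty$. Fubini's theorem then identifies the right side with the Laplace transform of $-\eta^{-1}y^2\sum e^{\sigma_*y}$. Uniqueness of the Laplace transform proves (3.6) for $y>0$, and analytic continuation gives the sector.

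For $\mathcal N=6-2n$ with $n\ge1$ one has $\widehat J_{\mathcal N}=\mathrm{He}_n$. The sum is then finite and reduces to the Hermite formula of [8].

### Ordering of the poles and high-energy behavior

The poles can be ordered with Hille's Green transform [14]. Put $\psi=D_{-\eta}$ and $\sigma=x+i\tau$. Equation (2.6) gives

$$\partial_x\operatorname{Im}(\bar\psi\psi')=\frac{x\tau}{2}|\psi|^2,\qquad \partial_\tau\operatorname{Re}(\bar\psi\psi')=-\frac{x\tau}{2}|\psi|^2. \tag{3.8}$$

Suppose that a zero has $x\ge0$ and $\tau\neq0$. Integrate the first identity from that zero to $x=+\infty$. Both boundary terms vanish, but the integrand has a fixed sign. So every nonreal zero has $x<0$.

Next suppose that $x+i\tau_1$ and $x+i\tau_2$ are zeros with $0\le\tau_1<\tau_2$. Then $x<0$, and integrating the second identity between them gives the same contradiction. Hence *two distinct poles have the same real part only if they are complex conjugates*.

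The rightmost singularity is therefore one real pole or one conjugate pair. In the second case (3.6) changes sign infinitely often.

For $\mathcal N>6$ the Euler integral $\Gamma(\eta)\widehat J_{\mathcal N}=\int_0^\infty z^{\eta-1}e^{-z^2/2-\sigma z}dz$ is positive for real $\sigma$. There is no real pole, so the second case occurs.

For $\mathcal N<6$, (2.9) reads $(e^{y^2/2}M)'=|\eta|e^{y^2/2}M*M$. The right side is nonnegative up to a first positive zero of $M$, so no such zero exists. The first case occurs.

If $x_0$ or $x_0\pm i\tau_0$ denotes the leading singularity, then as $y\to+\infty$, for some $\epsilon>0$,

$$M_{\mathcal N}(y)=\frac{2\,e^{x_0y}}{6-\mathcal N}\times\begin{cases}1+O(e^{-\epsilon y}),&\mathcal N<6,\\[2pt] 2\cos(\tau_0y)+O(e^{-\epsilon y}),&\mathcal N>6.\end{cases} \tag{3.9}$$

For $\mathcal N<6$ and $\mathcal N\ne4$ one can say more. Set $M'=-(1+\eta)W$ and differentiate (2.9). This gives

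$$(e^{y^2/2}W)'=e^{y^2/2}\bigl(M+|\eta|\,M*W\bigr),\qquad W(0)=0,\quad W'(0)=1.$$

The first-zero argument now shows that $W>0$ for $y>0$. So $M_{\mathcal N}$ is strictly increasing for $\mathcal N<4$ and strictly decreasing for $4<\mathcal N\le6$. This proves the pattern of growth, decay and oscillation seen numerically in [3].

## 4 Pole geometry and rigid sums

### A short dictionary

A *species* is a pair $(\mathcal N,c)$ with $\mathcal N\notin\mathcal E$ and $c>0$. Fix finitely many species. A *pole* $p$ consists of a species and a zero $\sigma$ of the corresponding $\widehat J_{\mathcal N}$. Its *position* is $z(p)=c\sigma$. Poles of different species count as different even if their positions agree. A pole is *upper* if $\operatorname{Im}z(p)>0$.

Introduce real coordinates adapted to the asymptotic ray,

$$z=e^{3\pi i/4}(u+iv), \tag{4.1}$$

and call $v$ the *height*. The height is additive in $z$. Conjugation exchanges $u$ and $v$, and $\operatorname{Re}z^2=2uv$. For the upper poles of one species, (3.5) becomes

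$$uv\Bigl(1+\frac{2Q}{|z|^4}\Bigr)=A\ln|z|+B+O(|z|^{-4}), \tag{4.2}$$

with

$$A=c^2\beta,\qquad B=c^2(\gamma-\beta\ln c),\qquad Q=c^4\rho=\frac{A^2+3c^4}{4}. \tag{4.3}$$

By (3.4), $u\sim|z|$. So $v=O(u^{-1}\ln u)$, and

$$uv=A\ln u+B+O(u^{-2}). \tag{4.4}$$

The constants $A$ and $B$ never vanish together. Indeed, $A=0$ means $\mathcal N=7$, and then $B=-\tfrac12c^2\ln2$. This gives the first property that we need.

**(H)** *Along any sequence of distinct upper poles, the height tends to zero and is eventually nonzero. Along any sequence of distinct non-upper poles, it tends to $+\infty$. In particular the heights are bounded below.*

### Separation of the species

The second property excludes repeated differences.

**(S)** *Let $p_n$ and $p_n'$ be sequences of upper poles, each of a fixed species and each tending to infinity. If $z(p_n)-z(p'_n)$ is constant, then $p_n=p_n'$.*

Both heights tend to zero and their difference is constant, so $v_n=v_n'$. Also $u_n-u_n'=\mu$ is constant. Subtracting the two versions of (4.4) gives

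$$\mu v_n=A\ln u_n-A'\ln u_n'+B-B'+O(u_n^{-2}). \tag{4.5}$$

The left side tends to zero, which forces $A=A'$ and $B=B'$. The right side is then $A\mu/u_n+O(u_n^{-2})$. Multiply by $u_n$ and use (4.4) again:

$$\mu\,(A\ln u_n+B-A)=O(u_n^{-1}). \tag{4.6}$$

Since $(A,B)\ne(0,0)$, we obtain $\mu=0$. The positions therefore agree.

It remains to compare the species. If $A=0$, both have $\mathcal N=7$, and $B=B'$ gives $c=c'$. If $A\neq0$, subtract the two versions of (4.2) at the common position. This gives $(Q-Q')u_nv_n=O(1)$. But $|u_nv_n|\to\infty$, so $Q=Q'$. By (4.3), $A$ and $Q$ determine $c$ and then $\mathcal N$. This proves (S).

### Rigid sums

Let $V$ be the set of all heights together with $0$. Let $V_j$ be the set of sums of $j$ elements of $V$, with $V_0=\{0\}$ and $V_{-1}=\emptyset$. Note that $V_{j-1}\subset V_j$. By (H), every bounded sequence in $V$ has a subsequence that is constant or tends to zero.

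For a finite multiset $S$ of poles, let $z(S)$ and $v(S)$ be the sums of the positions and of the heights. A multiset $S$ of $j$ poles is *rigid* if

1. $v(S)\notin V_{j-1}$, and
2. $S$ is the only multiset of at most $j$ poles whose positions add up to $z(S)$.

The empty multiset is rigid. Larger ones are built as follows.

**(R)** *If $S$ is rigid, then $S\cup\{p\}$ is rigid for all but finitely many upper poles $p$.*

Let $S$ have $j$ elements. Suppose first that condition 1 fails for a sequence of distinct upper poles $p_n$, so that

$$v(S)+v(p_n)=w_{n,1}+\dots+w_{n,j},\qquad w_{n,i}\in V. \tag{4.7}$$

The terms are bounded below and their sum is bounded, so each term is bounded. Pass to a subsequence on which each is constant or tends to zero. If all are constant, or if $j=0$, then $v(p_n)$ is constant. This contradicts (H). Otherwise the limit of (4.7) gives $v(S)\in V_{j-1}$, which contradicts the rigidity of $S$. So condition 1 fails only finitely often.

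Suppose next that condition 1 holds but condition 2 fails for distinct upper poles $p_n$. There are then multisets $T_n\neq S\cup\{p_n\}$, of at most $j+1$ poles, with

$$z(T_n)=z(S)+z(p_n). \tag{4.8}$$

By condition 1, $T_n$ has exactly $j+1$ elements. Order them, and pass to a subsequence on which each entry is either fixed or runs through distinct poles of one species. All heights involved are bounded. By (H), the moving entries are eventually upper poles, and their heights tend to zero.

At least one entry moves, because $z(p_n)\to\infty$. If two or more moved, taking heights in (4.8) and passing to the limit would give $v(S)\in V_{j-1}$. So exactly one moves, and $T_n=T\cup\{p_n'\}$ with $T$ fixed. Then

$$z(p_n)-z(p_n')=z(T)-z(S)$$

is constant. On a further subsequence the species of $p_n$ is fixed, and (S) gives $p_n=p_n'$. Thus $z(T)=z(S)$, and rigidity of $S$ gives $T=S$. This contradicts the choice of $T_n$ and proves (R).

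## 5 Derivation of the independence theorem

### Constant coefficients

Choose finitely many of the functions (1.1), say $X_1,\dots,X_m$, with distinct labels $(\mathcal N_i,c_i,h_i,j_i)$. Use the species $(\mathcal N_i,c_i)$ in Section 4. For large real $L$, every $c_iL+h_i$ lies in the sector of (3.6). In vector notation,

$$X(L)=\sum_p\phi(p)\,e^{z(p)L},\qquad \phi(p)\in\mathbb C^m. \tag{5.1}$$

If $p$ has species $(\mathcal N_i,c_i)$ and position $c_i\sigma$, then

$$\phi_i(p)=\frac{2}{6-\mathcal N_i}\,\sigma^{j_i}e^{h_i\sigma}. \tag{5.2}$$

For the other species $\phi_i(p)=0$.

We first show that *for every proper subspace of $\mathbb C^m$, infinitely many upper poles have $\phi(p)$ outside it*. Otherwise a nonzero linear form with coefficients $\ell_i$ annihilates $\phi(p)$ for all but finitely many upper poles. For one species, consider

$$E(\sigma)=\sum_i\ell_i\,\sigma^{j_i}e^{h_i\sigma},$$

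where $i$ runs over the indices of that species. By (3.4), $E$ has at least a constant times $R^2$ zeros in $|\sigma|\le R$ for large $R$. A nonzero entire function of exponential type has only $O(R)$, by Jensen's formula. So $E\equiv0$. The functions $\sigma^je^{h\sigma}$ are linearly independent, so these $\ell_i$ vanish. This holds for every species, which is a contradiction.

Now let $P\in\mathbb C[X_1,\dots,X_m]$ have degree $d\ge1$. Write its part of degree $d$ as $\Theta(X,\dots,X)$, where $\Theta$ is a nonzero symmetric $d$-linear form. We choose distinct upper poles $p_1,\dots,p_d$ one at a time, so that at stage $j$ the set $\{p_1,\dots,p_j\}$ is rigid and

$$\Theta\bigl(\phi(p_1),\dots,\phi(p_j),\,\cdot\,,\dots,\cdot\,\bigr)\neq0. \tag{5.3}$$

Both conditions hold for $j=0$. At each step, the vectors whose insertion would annihilate (5.3) form a proper subspace. Infinitely many upper poles avoid that subspace, and (R) excludes only finitely many of them. The next pole can therefore always be chosen.

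Substituting (5.1) in $P$ gives a series

$$P(X(L))=\sum_\lambda\kappa_\lambda e^{\lambda L}, \tag{5.4}$$

which converges absolutely for large $L$. Here $\lambda$ runs over sums of at most $d$ positions. By rigidity, $\lambda_0=z(p_1)+\dots+z(p_d)$ arises only from the $d!$ orderings of these poles in the part of degree $d$. Hence

$$\kappa_{\lambda_0}=d!\;\Theta\bigl(\phi(p_1),\dots,\phi(p_d)\bigr)\ne0. \tag{5.5}$$

By (3.4), each right half-plane contains only finitely many of the exponents $\lambda$. Let $x$ be the largest real part among those with $\kappa_\lambda\ne0$. As $L\to+\infty$, the function $e^{-xL}P(X(L))$ equals a nonzero trigonometric polynomial plus a term that tends to zero. Such a polynomial has positive mean square, so $P(X(L))\not\equiv0$.

Since $P(X(L))$ is entire, it does not vanish identically on any domain. The functions (1.1) are thus algebraically independent over $\mathbb C$.

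### Differentially algebraic coefficients

Write $K\langle f\rangle$ for the field generated over a differential field $K$ by $f$ and its derivatives. In characteristic zero, $f$ satisfies a nontrivial algebraic differential equation over $K$ exactly when $K\langle f\rangle$ has finite transcendence degree over $K$ [15].

Suppose that the functions (1.1) obey a relation over $\mathcal K$. Its finitely many coefficients generate a differential field $K$ of finite transcendence degree over $\mathbb C$. Choose a minimal list $f_1,\dots,f_r$ of distinct functions $M_{\mathcal N}(cL+h)$ that are dependent over $K$ together with their derivatives. By minimality, $f_r$ satisfies a nontrivial equation over $K\langle f_1,\dots,f_{r-1}\rangle$. Both extensions in

$$\mathbb C\langle f_1,\dots,f_{r-1}\rangle\subset K\langle f_1,\dots,f_{r-1}\rangle\subset K\langle f_1,\dots,f_r\rangle \tag{5.6}$$

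therefore have finite transcendence degree. But the infinitely many derivatives of $f_r$ are algebraically independent over the first field, by the previous subsection. This contradiction completes the proof of the theorem.

### The period classification

For real $\mathcal N$, the following statements are equivalent:

1. $\mathcal N\in\mathcal E$.
2. $M_{\mathcal N}$ is a component of a solution of a finite linear system with coefficients rational in $L$.
3. The coefficients $C_n$ obey a linear recurrence with polynomial coefficients in $n$.
4. $M_{\mathcal N}$ is differentially algebraic.

The equations $M_6'+yM_6=0$ and $\mathrm{He}_n(\partial_y)M_{6-2n}=0$ show that 1 implies 2. The equivalence of 2 and 3 is the standard correspondence between linear differential equations and recurrences [16]. Statement 2 implies 4, and the theorem shows that 4 implies 1.

For $\mathcal N=6-2n$ with $n\ge1$, the smallest rank in statement 2 is $n$. By a Vandermonde argument the derivatives of $M_{6-2n}$ span the same space as its $n$ exponentials, and these are linearly independent over $\mathbb C(L)$. Table 1 collects the integer cases from $0$ to $8$.

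| $\mathcal N$ | Regge poles | Large-$y$ behavior | Equation in the energy |
|---|---|---|---|
| $0,\ 2,\ 4$ | $3,\ 2,\ 1$ | one real pole | linear, of rank $3,\ 2,\ 1$ |
| $6$ | none | Gaussian | linear, of rank $1$ |
| $1,\ 3,\ 5$ | infinitely many | one real pole | no algebraic differential equation |
| $7,\ 8$ | infinitely many | one conjugate pair | no algebraic differential equation |

*Table 1. The double-logarithmic factor as a function of the energy.*

The conclusion does not depend on using $L$ as the variable. A system with coefficients algebraic in $s$, $t/s$ or $L^2$ becomes, locally, a system in $L$ with coefficients in $\mathcal K$. Its solutions lie in $\mathcal K$. So do algebraic functions, exponentials, logarithms and primitives of them, after shrinking the domain. For $\mathcal N\notin\mathcal E$, no finite combination of these operations produces $M_{\mathcal N}$.

The same holds for $\ln M_{\mathcal N}$ and for the crossing combinations $M_{\mathcal N}(y)\pm M_{\mathcal N}(y-i\pi\sqrt b)$. The integral representation of [7] is consistent with this, since the integration there runs over a variable on which the hypergeometric denominator depends.

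The theorem also shows how much is lost under Mellin inversion. By (2.5), the partial waves for $\mathcal N=1,3,5,7$ are rational functions of one another and of $\sigma$. The four amplitudes and their derivatives satisfy no algebraic relation at all.

### Gauge theory and rooted maps

Reference [8] asks whether gauge-theory sectors have a parallel structure. The positive-signature color-octet quark partial wave of Kirschner and Lipatov [2] obeys

$$\omega f=-\frac{g_s^2}{2N_c}+\frac{N_cg_s^2}{8\pi^2}\frac{df}{d\omega}+\frac{f^2}{8\pi^2}. \tag{5.7}$$

Set $b=N_cg_s^2/(8\pi^2)$, $\sigma=\omega/\sqrt b$ and $f=-g_s^2F/(2N_c\sqrt b)$. This gives (2.3) with $\mathcal N=6+N_c^{-2}$, as is implicit in the parabolic-cylinder solution of [2]. For each $N_c\ge2$ this value lies outside $\mathcal E$. The inverse Mellin transforms are therefore differentially transcendental. They are also independent of one another and of all the supergravity factors.

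For $\mathcal N=8$ the coefficients $C_n=1,2,10,74,706,\dots$ count rooted maps [6,17]. The ordinary generating function $\sum C_nx^{2n}$ obeys a Riccati equation. The exponential one is $M_8(ix)$, which we have shown to be differentially transcendental. This sequence thus satisfies the Pak–Yeliussizov conjecture, according to which both series can be differentially algebraic only if both obey linear equations [18].

## 6 Conclusions and Outlook

The rank-two system of [8] describes every double-logarithmic partial wave. We have classified the corresponding relations for the amplitude. For $\mathcal N\in\mathcal E$ one term of the connection formula vanishes, and the amplitude is elementary. For every other real $\mathcal N$, that term produces infinitely many poles which approach a ray without lying on it. Their displacement from the ray excludes all algebraic differential-difference relations, within one theory and between theories. In particular, the convolution in (2.9) cannot be replaced by a finite algebraic system that is local in rapidity.

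The same analysis gives the exact pole sum (3.6) and proves the leading-pole formulas (3.9) for every real $\mathcal N\ne6$. All these statements concern the resummed solution of (2.3). They do not restrict the period structure of any fixed loop order.

Some questions remain open. Our proof does not decide whether the zeros of a given $D_\nu$ span an infinite-dimensional space over $\mathbb Q$. It does not cover derivatives with respect to $\mathcal N$. It also leaves out relations that mix $t<0$ with $t>0$, where the pole sums have no common sector of convergence. For subleading logarithms, the result suggests that finite period systems should be sought for the partial waves, since no such system in the energy can contain the leading $\mathcal N=8$ factor.

## References

[1] L. N. Lipatov, Phys. Lett. B 116 (1982) 411.

[2] R. Kirschner and L. N. Lipatov, Nucl. Phys. B 213 (1983) 122.

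[3] J. Bartels, L. N. Lipatov and A. Sabio Vera, *Double-logarithms in Einstein-Hilbert gravity and supergravity*, arXiv:1208.3423.

[4] C. Boucher-Veronneau and L. J. Dixon, JHEP 12 (2011) 046.

[5] J. M. Henn and B. Mistlberger, JHEP 05 (2019) 023.

[6] A. Sabio Vera, JHEP 07 (2019) 080, arXiv:1904.13372.

[7] A. Sabio Vera, *Double logarithms in $\mathcal N\ge4$ supergravity: weak gravity and Shapiro's time delay*, arXiv:1912.00744.

[8] A. Sabio Vera, *The double-logarithmic four-graviton Regge sector as a rank-two twisted period system*, arXiv:2604.05139.

[9] NIST Digital Library of Mathematical Functions, §§12.2, 12.9 and 12.11.

[10] T. M. Dunster, A. Gil, D. Ruiz-Antolín and J. Segura, *Uniform asymptotic expansions for the zeros of parabolic cylinder functions*, arXiv:2407.13936.

[11] A. Ostrowski, Math. Z. 8 (1920) 241. English translation: arXiv:2211.02088.

[12] F. Wadleigh, *Taylor-Dirichlet series and algebraic differential-difference equations*, Proc. Amer. Math. Soc. 80 (1980) 83.

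[13] H. N. Shapiro and G. H. Sparer, Comm. Pure Appl. Math. 39 (1986) 695.

[14] E. Hille, *Ordinary Differential Equations in the Complex Domain*, Wiley (1976), Chapter 11.

[15] E. R. Kolchin, *Differential Algebra and Algebraic Groups*, Academic Press (1973), Chapter II.

[16] R. P. Stanley, *Differentiably finite power series*, European J. Combin. 1 (1980) 175.

[17] D. Arquès and J.-F. Béraud, Discrete Math. 215 (2000) 1.

[18] A. Bostan, L. Di Vizio and K. Raschel, *Differential transcendence of Bell numbers and relatives: a Galois theoretic approach*, arXiv:2012.15292, Conjecture 1.
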